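\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\pmone}{\{\pm 1\}}

\title{A Short Proof of the Smoothed Koml\'os Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bansal, Jiang, Meka, Singla and Sinha proved that if $n$ vectors in the unit ball of $\R^d$ are perturbed by Gaussian noise of length about $\sigma$, and $n=\omega(d\log d)\,\sigma^{-4/3}$, then their discrepancy is $1/\poly(d)$ with probability $1-o(1)$. We give a short proof that uses neither the second moment method nor the Gram--Schmidt walk. It needs only $n \ge C d(\log d+1/\sigma)$, which is optimal up to the constant, and it gives an exponentially small failure probability.

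The idea is to reveal the noise in independent layers and run a knockout tournament among colorings, with one round for each layer. Every round shrinks the signed sums of the survivors by a constant factor. Apart from elementary tail bounds, the only tool is Slepian's inequality.
\end{abstract}

\section{Introduction}

The discrepancy of a matrix $A\in\R^{d\times n}$, written $\disc(A)$, is the minimum of $\|Ax\|_\infty$ over all \emph{colorings} $x\in\pmone^n$. The Koml\'os problem asks how large it can be for a \emph{Koml\'os instance}, that is, a matrix whose columns have Euclidean norm at most $1$. For many years the best bound was the $O(\sqrt{\log n})$ of Banaszczyk~\cite{Ban98}. The conjectured bound of $O(1)$ was recently proved by Guo, Fang and Lu; see Karingula and Lovett~\cite{KL26} for the history and an elementary proof.

A constant is the best one can have in the worst case, as the identity matrix shows. When the input has some randomness and $n\gg d$, however, the discrepancy is far smaller. This does not follow from the worst-case bound, and it is the subject of this paper.

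\medskip\noindent\textbf{Random instances.}
Hoberg and Rothvoss~\cite{HR19} and Franks and Saks~\cite{FS20} used Fourier analysis to show that random set systems with many columns have constant discrepancy. The optimal threshold of order $d\log d$ columns was reached with the second moment method, by Potukuchi~\cite{P18} in the dense case and by Altschuler and Niles-Weed~\cite{ANW22} in general. With the same method, Turner, Meka and Rigollet~\cite{TMR20} showed that a standard Gaussian matrix has discrepancy $\Theta(\sqrt n\,2^{-n/d})$ when $1\ll d\ll n$.

\medskip\noindent\textbf{The smoothed Koml\'os model.}
In the spirit of Spielman and Teng~\cite{ST04}, Bansal, Jiang, Meka, Singla and Sinha~\cite{BJMSS22} studied the matrix $M+R$. Here $M\in\R^{d\times n}$ is any fixed Koml\'os instance, and the entries of $R$ are independent $\CN(0,\sigma^2/d)$ variables with $0<\sigma\le1$. They proved that $\disc(M+R)\le 1/\poly(d)$ with probability $1-o_d(1)$ when $n=\omega(d\log d)\,\sigma^{-4/3}$.

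Their proof starts from the subgaussian distribution on colorings given by the Gram--Schmidt walk~\cite{BDGL18,HSSZ24} and conditions it on $Mx$ lying in a thin annulus. It then bounds a weighted second moment to within a factor $1+o(1)$, through estimates of bivariate Gaussian densities and of exponential moments. Aigner-Horev, Hefetz and Trushkin~\cite{AHT25} adapted this scheme to Rademacher noise. There are now other constructions of subgaussian colorings~\cite{Ercan26,GSZ26}, but substituting them for the walk leaves the second moment computation in place. We know of no earlier proof that avoids it.

\subsection{Results and Techniques}

We prove the following statement, which bounds even the Euclidean norm of the signed sum.

\begin{theorem}[Smoothed Koml\'os]\label{thm:main}
There is an absolute constant $C$ with the following property. Let $\sigma,\Delta\in(0,1]$, put $\ell=\log(n/\Delta)$, and suppose that
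\begin{equation}\label{eq:hyp}
n\ \ge\ Cd\,(1/\sigma+\ell).
\end{equation}
Let $M\in\R^{d\times n}$ be a Koml\'os instance and let $R\in\R^{d\times n}$ have i.i.d.\ $\CN(0,\sigma^2/d)$ entries. Then, with probability at least $1-C\ell\, e^{-n/(C\ell)}$, some coloring $x$ satisfies $\|(M+R)x\|_2\le\Delta$.
\end{theorem}

This contains the main theorem of~\cite{BJMSS22}. It also gives the high probability bound at $n=\omega(d\log d)$ that was asked for in~\cite[Remark~1.2]{BJMSS22}.

\begin{corollary}\label{cor:main}
Fix any $a>0$. If $0<\sigma\le 1$ and $n=\omega(d\log d)\,\sigma^{-4/3}$, then $\disc(M+R)\le d^{-a}$ with probability $1-e^{-\omega(d)}$.
\end{corollary}

\begin{proof}
Take $\Delta=d^{-a}$, so that $\ell\le(1+a)\log n$. Both $d/\sigma$ and $d\log n=d\log d+d\log(n/d)$ are $o(n)$. Hence \eqref{eq:hyp} holds for large $d$, and the failure probability is $e^{-\Omega(n/\log n)}=e^{-\omega(d)}$.
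\end{proof}

\begin{remark}\label{rem:opt}
Condition \eqref{eq:hyp} is necessary, up to the value of $C$, whenever $n\ge d\ge3$ and $\Delta\le1/d$. Take $M=(I_d\mid 0)$ and suppose that $\disc(M+R)\le\Delta$ with probability at least $1/2$. This event forces $\|R\|_{\mathrm{op}}\ge\frac23\sqrt{d/n}$, while $\E\|R\|_{\mathrm{op}}\le2\sigma\sqrt{n/d}$ by \cite[Theorem~7.3.1]{V18}. So $d/\sigma\le6n$ by Markov's inequality. Also, a fixed coloring succeeds with probability at most $(\Delta/\sigma)^d$, so a union bound gives $d\log(\sigma/\Delta)\le n$. Together these give $d\log(1/\Delta)\le7n$. Since $\ell\le n/d+2\log(1/\Delta)$, we get $d(1/\sigma+\ell)\le21n$.
\end{remark}

As in~\cite{BJMSS22}, we search within a rich family of colorings that are already good for $M$. The difference is that we never compute the probability of hitting a target of size $\Delta$. The proof has three steps, and each can afford to lose constant factors.

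\begin{itemize}
\item \textbf{Many separated colorings.} By pigeonhole, there are $2^{\Omega(n)}$ colorings that are far apart and satisfy $\|Mx\|_2\le2\sqrt d$. The argument is the partial coloring method of Beck~\cite{Beck81} and Spencer~\cite{Spencer85}. We claim no novelty for this fact: up to constants it follows from the Gram--Schmidt walk, and stronger counting results appear in~\cite{AS26,Ercan26}.

\item \textbf{One layer of noise gains a constant factor.} In any large group of separated colorings, a little fresh noise pushes one of the signed sums towards the origin. This uses the Gaussian comparison behind Sudakov's minoration.

\item \textbf{A tournament.} We split $R$ into layers and repeat the previous step, keeping only winners. Exposing randomness in rounds is the classical technique of sprinkling. Our use of it was suggested by the iterations in the work on sunflowers and thresholds~\cite{ALWZ21,PP24}.
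\end{itemize}

\medskip\noindent\textbf{Notation.}
Logarithms are natural, and $\|\cdot\|$ is the Euclidean norm. A standard Gaussian vector or matrix has i.i.d.\ $\CN(0,1)$ entries. A set $X$ of colorings is \emph{separated} if $|\ip{x}{y}|\le 7n/8$ for all distinct $x,y\in X$. We fix $\rho=e^{-1/256}$. No constant has been optimized.

\subsection{Overview and Preliminaries}\label{sec:overview}

We explain informally where the two terms in \eqref{eq:hyp} come from, and then state the two inequalities that we quote.

\medskip\noindent\textbf{The key computation.}
Suppose that $2^m$ separated colorings all satisfy $\|Bx\|\approx r$ for some matrix $B$, where $m\ge d$. Adding a multiple of a standard Gaussian matrix $W$ gives
\[
\|(B+sW)x\|^2=\|Bx\|^2+2s\ip{Bx}{Wx}+s^2\|Wx\|^2 .
\]
The last term is $O(s^2mn)$ for every coloring in the group. Because the colorings are separated, the middle term is $-\Omega(sr\sqrt{mn})$ for the luckiest of them. So if $s$ is a small multiple of $r/\sqrt{mn}$, that coloring improves by a constant factor.

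\medskip\noindent\textbf{The two budgets.}
Reaching $\Delta$ takes $O(\ell)$ such rounds. Each round keeps about one coloring in $2^m$, with $m\ge d$, so our supply of $2^{\Omega(n)}$ colorings suffices when $n\gg d\ell$. Each round also spends variance about $r^2/(mn)$, out of a total of $\sigma^2/d$. As $r$ decays geometrically, the first rounds dominate this cost, so we give them the largest groups, with $m=\Theta(n)$. Starting from $r\approx\sqrt d$, the cost is $O(d/n^2)$, which is affordable when $n\gg d/\sigma$.

\medskip\noindent\textbf{Two standard inequalities.}
Hoeffding's inequality~\cite[Theorem~2.2.2]{V18} says that for a fixed coloring $x$, a uniformly random coloring $y$, and $t\ge0$,
\begin{equation}\label{eq:hoeffding}
\p\big[\ip{x}{y}\ge tn\big]\le e^{-t^2n/2}.
\end{equation}

\begin{theorem}[Slepian~\cite{Slepian62}; see {\cite[Theorem~7.2.1]{V18}}]\label{thm:slepian}
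Let $(g_i)$ and $(g_i')$ be centered Gaussian vectors whose coordinates have variance $1$, with $\E[g_ig_j]\le\E[g_i'g_j']$ for all $i,j$. Then $\p[\max_i g_i\ge t]\ge\p[\max_i g_i'\ge t]$ for every $t\in\R$.
\end{theorem}

\section{Proof of the Smoothed Koml\'os Theorem}\label{sec:proof}

Throughout this section we assume \eqref{eq:hyp} with $C$ sufficiently large. In particular, $n\ge C$, $n\ge Cd\log n$ and $\ell\ge1$. The first lemma supplies the entrants to the tournament, and is proved in Section~\ref{sec:many}.

\begin{lemma}[Many separated colorings]\label{lem:many}
There is a separated set of at least $2^{n/128}$ colorings $x$, each with $\|Mx\|\le2\sqrt d$.
\end{lemma}

The second lemma describes one group in one round, and is proved in Section~\ref{sec:round}.

\begin{lemma}[One layer of noise]\label{lem:round}
Let $X$ be a separated set of $2^m$ colorings, where $m\ge d$. Let $r>0$, and let $B\in\R^{d\times n}$ be a fixed matrix with $\|Bx\|\le r$ for all $x\in X$. Let $W\in\R^{d\times n}$ be standard Gaussian and put $s=r/(32\sqrt{mn})$. Then, with probability at least $1-3e^{-m/200}$, some $x\in X$ satisfies $\|(B+sW)x\|\le\rho r$.
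\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are $T=\lceil256\ell\rceil$ rounds. Round $k$ uses groups of size $2^{m_k}$, where
\[
m_k=\Big\lceil \gamma n\Big(\frac1T+\frac1{k^2}\Big)\Big\rceil \qquad\text{and}\qquad \gamma=10^{-4}.
\]
By \eqref{eq:hyp} we have $\gamma n/T\ge d\ge 1$, and therefore
\begin{equation}\label{eq:budget}
m_k\ge d\qquad\text{and}\qquad \sum_{k=1}^T(m_k+1)\le3\gamma n+2T\le5\gamma n\le\frac{n}{1024}.
\end{equation}

\medskip\noindent\textbf{Splitting the noise.}
Put $r_k=\rho^kr_0$ and $s_k=r_{k-1}/(32\sqrt{m_kn})$, where $r_0>0$ is chosen so that $\sum_{k=1}^Ts_k^2=\sigma^2/d$. Let $W_1,\dots,W_T$ be independent standard Gaussian matrices, and let
\[
B_k=M+s_1W_1+\dots+s_kW_k .
\]
Then $B_0=M$, and $B_T$ has the same distribution as $M+R$.

We check that $r_0\ge2\sqrt d$ and $r_T\le\Delta$. Since $m_k\ge\gamma n/k^2$,
\[
\frac{\sigma^2}{d}=\sum_{k=1}^Ts_k^2\le\frac{r_0^2}{\gamma n^2}\sum_{k=1}^\infty k^2\rho^{2k-2}.
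\]
The series is an absolute constant, so $r_0=\Omega(\sigma n/\sqrt d)$. This is at least $2\sqrt d$ because $n\ge Cd/\sigma$. On the other hand, $s_1\le1$ and $m_1\le n/1024$ give $r_0=32s_1\sqrt{m_1n}\le n$. Hence $r_T\le ne^{-T/256}\le\Delta$.

\medskip\noindent\textbf{Running the tournament.}
Let $N_k=\prod_{j=k+1}^T2^{m_j+1}$, so that $N_T=1$. We construct separated sets $X_0\supseteq X_1\supseteq\dots\supseteq X_T$, with $X_k$ determined by $W_1,\dots,W_k$, such that
\begin{equation}\label{eq:inv}
|X_k|=N_k\qquad\text{and}\qquad\|B_kx\|\le r_k\ \text{ for all }x\in X_k .
\end{equation}
Lemma~\ref{lem:many} provides $X_0$, since $r_0\ge2\sqrt d$ and $N_0\le2^{n/128}$ by \eqref{eq:budget}.

In round $k$, condition on any outcome of $W_1,\dots,W_{k-1}$ for which $X_{k-1}$ has been constructed. Divide $X_{k-1}$, in lexicographic order, into $2N_k$ groups of size $2^{m_k}$. Call $x$ a \emph{winner} if $\|B_kx\|\le r_k$. As $W_k$ is independent of the earlier layers, Lemma~\ref{lem:round} applies to each group, with $B=B_{k-1}$ and $r=r_{k-1}$. So each group lacks a winner with probability at most $3e^{-m_k/200}$. By Markov's inequality, the probability that more than half of the groups lack a winner is at most $6e^{-m_k/200}$. Outside this event $X_{k-1}$ contains at least $N_k$ winners, and we let $X_k$ consist of the first $N_k$ of them.

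The probability that some round fails is at most $6Te^{-\gamma n/(200T)}\le C\ell\, e^{-n/(C\ell)}$. If none fails, then by \eqref{eq:inv} the single coloring $x\in X_T$ satisfies $\|B_Tx\|\le r_T\le\Delta$.
\end{proof}

\subsection{Many Separated Colorings}\label{sec:many}

All we need about worst-case instances is the classical Euclidean bound below. We include its usual proof, whose linear algebra step goes back to~\cite{BG81,BF81}.

\begin{claim}\label{claim:l2}
Every Koml\'os instance $V\in\R^{d\times k}$ has a coloring $w\in\pmone^k$ with $\|Vw\|\le\sqrt d$.
\end{claim}

\begin{proof}
Choose $z\in[-1,1]^k$ with $Vz=0$ and as few coordinates in $(-1,1)$ as possible. There are at most $d$ such coordinates. Otherwise their columns would be linearly dependent, and we could move $z$ along the dependence until one more coordinate reached $\pm1$. Now choose independent signs $w_j$ with $\E w_j=z_j$. Then $\E\|Vw\|^2=\E\|V(w-z)\|^2\le\sum_j(1-z_j^2)\le d$.
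\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:many}]
Let $X$ be a separated set, possibly empty, with $|X|<2^{n/128}$. It suffices to find a coloring $x^*\notin X$ with $\|Mx^*\|\le2\sqrt d$ such that $X\cup\{x^*\}$ is separated.

Let $Y$ be the set of colorings $y$ with $|\ip{x}{y}|\le n/8$ for all $x\in X$. By \eqref{eq:hoeffding}, the fraction of colorings outside $Y$ is at most $2|X|e^{-n/128}\le1/2$. Sort the members of $Y$ into classes according to the entrywise integer part $\lfloor My\rfloor\in\{-n,\dots,n\}^d$. Since $n\ge Cd\log n$, some class has size at least
\[
2^{n-1}(2n+1)^{-d}>2^ne^{-n/8}.
\]
Fix $y$ in this class. By \eqref{eq:hoeffding} with $t=1/2$, the class contains some $y'$ with $\ip{y}{y'}<n/2$. The partial coloring $z=(y-y')/2\in\{0,\pm1\}^n$ then satisfies $\|Mz\|\le\sqrt d/2$ and $\ip{z}{y}\ge n/4$.

Apply Claim~\ref{claim:l2} to the columns where $z$ is zero. This gives $w\in\{0,\pm1\}^n$, nonzero exactly on those columns, with $\|Mw\|\le\sqrt d$. Replacing $w$ by $-w$ if necessary, we may assume that $\ip{w}{y}\ge0$. Then $x^*=z+w$ is a coloring with $\|Mx^*\|\le2\sqrt d$ and $\ip{x^*}{y}\ge n/4$. For every $x\in X$ and either choice of sign,
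\[
n\pm\ip{x^*}{x}=\|x^*\pm x\|_1\ge\ip{x^*\pm x}{y}\ge\frac n4-\frac n8=\frac n8 .
\]
Thus $|\ip{x^*}{x}|\le7n/8$ for all $x\in X$, and in particular $x^*\notin X$.
\end{proof}

\subsection{One Layer of Noise}\label{sec:round}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
We may assume $m\ge200$, as otherwise the claimed probability is negative. For $x\in X$, write $Bx=t_xr\,u_x$ with $t_x\in[0,1]$ and $\|u_x\|=1$. Let $v_x=Wx/\sqrt n$, a standard Gaussian vector in $\R^d$, and let $g_x=-\ip{u_x}{v_x}$.

\medskip\noindent\textbf{Some $g_x$ is large.}
The $g_x$ are centered and jointly Gaussian with variance $1$, and for $x\ne y$,
\[
\E[g_xg_y]=\ip{u_x}{u_y}\,\ip{x}{y}/n\le7/8 .
\]
We compare them with $g'_x=\sqrt{7/8}\,h+\sqrt{1/8}\,h_x$, where $h$ and the $h_x$ are independent $\CN(0,1)$ variables. These have variance $1$ and all covariances equal to $7/8$. Now $\p[h<-\sqrt m/10]\le e^{-m/200}$. Also, since $m\ge200$,
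\[
\p[h_x\ge\sqrt m]\ge(2\pi)^{-1/2}e^{-(\sqrt m+1)^2/2}\ge e^{-0.6m},
\]
so the probability that every $h_x$ is below $\sqrt m$ is at most $\exp(-2^me^{-0.6m})\le e^{-m/200}$. Outside these two events, $\max_xg'_x\ge(\sqrt{1/8}-1/10)\sqrt m\ge\sqrt m/4$. Theorem~\ref{thm:slepian} therefore gives
\begin{equation}\label{eq:linear}
\p\big[\max_x g_x\ge\sqrt m/4\big]\ge1-2e^{-m/200}.
\end{equation}

\medskip\noindent\textbf{Every $v_x$ is short.}
We have $\E\, e^{\|v_x\|^2/4}=2^{d/2}\le2^{m/2}$. By Markov's inequality and a union bound,
\begin{equation}\label{eq:quadratic}
\p\big[\max_x\|v_x\|^2\le8m\big]\ge1-2^{3m/2}e^{-2m}\ge1-e^{-m/200}.
\end{equation}

Suppose the events in \eqref{eq:linear} and \eqref{eq:quadratic} both hold, and take $x$ with $g_x\ge\sqrt m/4$. Then
\[
\frac{\|(B+sW)x\|^2}{r^2}=\Big\|t_xu_x+\frac{v_x}{32\sqrt m}\Big\|^2
= t_x^2-\frac{t_xg_x}{16\sqrt m}+\frac{\|v_x\|^2}{1024\,m}
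\le t_x^2-\frac{t_x}{64}+\frac1{128}.
\]
On $[0,1]$ the right side is largest at $t_x=1$, where it equals $1-1/128\le\rho^2$.
\end{proof}

\section{Conclusion}

Revealing the noise in layers replaces one precise estimate at scale $\Delta$ by a crude estimate repeated at every scale. For $\Delta\le 1/d$, it also determines the number of vectors needed up to a constant factor, jointly in $d$, $\sigma$ and $\Delta$.

The argument needs noise that splits into independent Gaussian layers, so it does not recover the Rademacher result of~\cite{AHT25}. Like the proof in~\cite{BJMSS22}, it gives no efficient algorithm, since the tournament has exponentially many entrants. We do not know whether a similar tournament can handle discrete noise.

\end{document}
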